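\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\def\R{\mathbb R}
\def\om{\omega}
\def\Om{\Omega}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\la{\lambda}
\def\es{\varnothing}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\cl#1{\overline{#1}}
\def\rs{{\upharpoonright}}
\def\Lu{\textup{(Lu)}}

\begin{document}

\begin{frontmatter}
\title{$\R$-factorizable groups and their homeomorphic copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that, under the continuum hypothesis, some $\R$-factorizable group is homeomorphic to a topological group that is not $\R$-factorizable. Both groups are Boolean and have countable cellularity, and the second is the product of the first with a countable group. Such groups also exist after adding uncountably many Cohen reals.
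\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $G$ be a topological group. It is \emph{$\R$-factorizable} if every continuous function $G\to\R$ factors through a continuous homomorphism onto a second countable group. This class was introduced by M.~Tkachenko \cite{Tk}; see \cite[Chapter 8]{AT}. The definition involves the group operation, but some sufficient conditions do not. For example, all Lindel\"of groups are $\R$-factorizable. E.~Reznichenko and O.~Sipacheva name the following as one of the four most important open problems of the theory, with a reference to Tkachenko's work.

\begin{problem}[{\cite[Question 4]{RS}}]\label{q:main}
Must a topological group that is homeomorphic to an $\R$-factorizable group be $\R$-factorizable?
\end{problem}

In \cite[Theorem D and its corollary]{RS} a positive answer is obtained for groups with $\R$-factorizable square. In \cite{Rez23,Sip} pairs of $\R$-factorizable groups with non-$\R$-factorizable product are constructed. They do not settle Problem~\ref{q:main} directly, because the $\R$-factorizability of such a product depends only on the topologies of the factors \cite[Theorem C]{RS}. In \cite[Question $4'$]{RS} it is asked whether an uncountable discrete factor can produce a counterexample.

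This paper gives a negative answer to Problem~\ref{q:main} under a Luzin-type hypothesis \Lu, which follows from CH and holds in the Cohen model. We construct Boolean topological groups $G$ and $A$, with $A$ countable, such that:
\begin{enumerate}
\item $G$ is $\R$-factorizable (Theorem~\ref{t:rf});
\item $G$ is perfectly $\kappa$-normal and has countable cellularity (Corollary~\ref{c:ccc});
\item $G\times A$ is homeomorphic to $G$ (Theorem~\ref{t:homeo});
\item $G\times A$ is not $\R$-factorizable (Theorem~\ref{t:nonrf}).
\end{enumerate}
Thus a positive answer is not provable in ZFC, even for pseudo-$\aleph_1$-compact Abelian groups. We do not obtain an example in ZFC alone.

We use a notion from Reznichenko's work \cite{Rez25} on the weight of convex compacta. There one fixes a family of sets, called a \emph{$cz$-network}, such that every cozero set is a union of countably many of its members. Each continuous function is then controlled by a countable part of the family, and the family can be transported by continuous maps. We build $G$ so that the cosets of its open subgroups form a $cz$-network, which makes $G$ $\R$-factorizable. The homeomorphism carries this $cz$-network to $G\times A$, but it does not carry cosets to cosets. The homeomorphism itself is a ``Hilbert hotel'' shift: it stores $a\in A$ in certain coordinates of $x\in G$, and the choice of coordinates depends on $x$.

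Notation and known facts are collected in Section~\ref{sec:defs}. The groups are defined in Section~\ref{sec:groups}. Section~\ref{sec:cz} deals with the $cz$-network of $G$, and Section~\ref{sec:prod} with the product $G\times A$. Section~\ref{sec:eq} contains the resulting examples and some questions.

\section{Definitions, notation and preliminaries}\label{sec:defs}

Spaces are Tychonoff, and groups are Abelian and written additively. Subsets of a fixed set form a Boolean group under symmetric difference, which we denote by $+$.

A \emph{cozero set} is a set of the form $\{f\neq0\}$ with $f$ continuous. A space is \emph{perfectly $\kappa$-normal} if $X\setminus\cl O$ is a cozero set for every open $O\subseteq X$. It has \emph{countable cellularity} if every disjoint family of nonempty open sets is countable; such a space is pseudo-$\aleph_1$-compact. A set $S\subseteq X$ is \emph{sequentially dense} if each point of $X$ is the limit of a sequence from $S$. By $C_p(X)$ we denote the space of continuous functions on $X$ with the topology of pointwise convergence.

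\begin{proposition}[{\cite[Theorems 1(4) and 2]{Rez25}}]\label{p:rez}
Let $\cN$ be an infinite $cz$-network of a space $X$.
\begin{enumerate}
\item If $\varphi\colon X\to Y$ is a continuous surjection, then $\{\varphi(N):N\in\cN\}$ is a $cz$-network of $Y$.
\item Every subspace of $C_p(X)$ has a sequentially dense subset of cardinality at most $|\cN|$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:crit}
Let $H$ be a topological group.
\begin{enumerate}
\item If the cosets of open subgroups of countable index form a $cz$-network of $H$, then $H$ is $\R$-factorizable.
\item If $H$ is $\R$-factorizable and $f\colon H\to\mathbb Z$ is continuous, then there are neighborhoods $V_k$, $k\in\om$, of zero such that for every $x\in H$ the function $f$ is constant on $x+V_k$ for some $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $f\colon H\to\R$ be continuous. For each open interval $I$ with rational ends, write the cozero set $f^{-1}(I)$ as a countable union of such cosets. Let $K_n$, $n\in\om$, be the subgroups that occur, and let $p\colon H\to\prod_n H/K_n$ be the natural homomorphism. The group $p(H)$ is second countable, and each $f^{-1}(I)$ is the preimage of an open subset of $p(H)$. Hence $f=h\circ p$ with $h$ continuous.

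(2) Factor $f$ through a homomorphism $p$ onto a second countable group, and take the preimages under $p$ of a countable base at zero.
\end{proof}

Let $P$ be a space homeomorphic to the Baire space $\om^\om$. We use the following hypothesis.
\begin{itemize}
\item[\Lu] There is a sequence $(p_\al)_{\al<\om_1}$ in $P$ with this property: for every $n\geq1$ and every dense open $\cO\subseteq P^n$ there is $\de<\om_1$ such that $(p_{\al_1},\dots,p_{\al_n})\in\cO$ whenever $\de\leq\al_1<\dots<\al_n<\om_1$.
\end{itemize}
This is the classical Luzin property, required in all finite powers. The next statement is standard.

\begin{proposition}\label{p:lu}
\Lu{} follows from CH. It also holds after adding any uncountable number of Cohen reals.
\end{proposition}
\begin{proof}
Under CH, list the dense open subsets of all finite powers of $P$ as $\cO_\xi\subseteq P^{n_\xi}$, $\xi<\om_1$. Put $\cO_\xi^{n_\xi}=\cO_\xi$. For $k<n_\xi$, let $\cO_\xi^k$ be the set of $\bar p\in P^k$ for which $\{p:(\bar p,p)\in\cO_\xi^{k+1}\}$ is comeager. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}, each $\cO_\xi^k$ is comeager; in particular $\cO_\xi^0$ contains the empty tuple. Choose $p_\al$ recursively so that $(p_{\al_1},\dots,p_{\al_k},p_\al)\in\cO_\xi^{k+1}$ whenever $\xi\leq\al$, $k<n_\xi$ and $\al_1<\dots<\al_k$ lie in $[\xi,\al)$. By the inductive hypothesis these are countably many comeager conditions on $p_\al$. Then $\de=\xi$ works for $\cO_\xi$.

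In the Cohen extension take the first $\om_1$ Cohen reals. A dense open set is coded in the model generated by countably many of the added reals, and every finite tuple of the remaining ones is generic over that model.
\end{proof}

\section{Routes and the groups they define}\label{sec:groups}

Let $T=\om^{<\om}$. Its elements are called \emph{nodes}; $|t|$ is the length of $t$, and $s\subseteq t$ means that $s$ is an initial segment of $t$. Put
\begin{gather*}
T_n=\{t\in T:|t|\leq n\},\qquad [t]=\{s\in T:s\subseteq t\},\\
T(s,n)=\{r\in T_n:s\subsetneq r\}.
\end{gather*}
For $s\subseteq t$, a set $x$ is \emph{straight from $s$ to $t$} if $x\cap T(s,|t|)=[t]\setminus[s]$. In that case $x$ is straight from $s'$ to $t'$ whenever $s\subseteq s'\subseteq t'\subseteq t$. Every set is straight from $t$ to $t$.

A \emph{column at $t$} is a pair $c=(t,\la)$, where $\la$ is a finite subset of $T_{|t|+1}$. Its \emph{rank} is the least $n\leq|t|$ such that $\la$ is straight from $t\rs n$ to $t$. Let $B$ be the set of pairs $(c,i)$, where $c$ is a column and $i\in\om$. We identify $c$ with the subset $\{c\}\times\om$ of $B$. Our coordinate set is the countable disjoint union $\Om=T\sqcup B$. Put
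\begin{align*}
D_m&=T_m\cup\bigcup\{c: c\text{ is a column of rank at most }m\},\\
\Om(s)&=\{r\in T:s\subsetneq r\}\cup\bigcup\{c:c\text{ is a column at a node }r\supseteq s\},
\end{align*}
and $\Om[s]=\{s\}\cup\Om(s)$.

A set $x\subseteq\Om$ is \emph{admissible} if $x\cap B$ and all the sets $x\cap T_n$ are finite. Such an $x$ \emph{reads} at the node $t$ the column
\[
c(x,t)=(t,\;x\cap T_{|t|+1}).
\]
For $m\leq|t|$, this column has rank at most $m$ if and only if $x$ is straight from $t\rs m$ to $t$.

Given nodes $s\subsetneq t$ and a finite set $w\subseteq\Om$, put
\begin{align*}
W&=\{r\supseteq s:\ |r|<|t|,\text{ and }[t]\text{ or }[t]+w\text{ is straight from $s$ to $r$}\},\\
U&=T(s,|t|)\cup\bigcup\{c:c\text{ is a column at a node of }W\}.
\end{align*}
These sets depend only on $s$, $t$ and $w\cap T$. The pair $(t,w)$ is a \emph{step from $s$} if
\begin{enumerate}
\item[(a)] $w\subseteq U$ and $t\notin w$;
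\item[(b)] $x\cap c(x,r)=\es$ for every $r\in W$ and every admissible $x$ such that $x\cap U$ belongs to the group generated by $w$ and $[t]\cap U$.
\end{enumerate}
Note that $(t,\es)$ is a step from $s$ for every $t\supsetneq s$.

A \emph{route} is a sequence $\pi=((t_{j+1},w_j))_{j\in\om}$ in which $(t_{j+1},w_j)$ is a step from $t_j$, where $t_0$ is the empty node. Let $U_j$ and $W_j$ be the sets attached to this step, and put
\[
e^\pi=\bigcup_j[t_j],\qquad U^\pi=\bigcup_jU_j,\qquad W^\pi=\bigcup_jW_j.
\]
Thus $e^\pi$ is a branch of $T$. A \emph{finite route} is a finite initial segment of a route; its \emph{end} is its last node $t_j$. Each finite route has countably infinitely many extensions by one step. So the space $P$ of routes, with the topology defined by initial segments, is homeomorphic to $\om^\om$.

\begin{lemma}\label{l:route}
Let $\pi$ be a route.
\begin{enumerate}
\item The sets $U_j$ are pairwise disjoint, and so are the sets $W_j$. Moreover, $U_j\subseteq\Om(t_j)\cap D_{|t_{j+1}|}$, $W_j\subseteq\Om[t_j]\cap T_{|t_{j+1}|}$ and $e^\pi\subseteq W^\pi$.
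\item If $s\in T\setminus e^\pi$, then $\Om[r]\cap(U^\pi\cup W^\pi)=\es$ for all sufficiently long $r\supseteq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the definitions, since the rank of a column at $r$ is at most $|r|$.

(2) Take $j$ with $|t_j|\geq|s|$, and let $r\supseteq s$, $|r|>|t_j|$. Then $r$ and $t_j$ are incomparable. For $i\geq j$, the set $U_i\cup W_i$ lies in $\Om[t_j]$, which misses $\Om[r]$. For $i<j$, it involves only nodes of length at most $|t_j|$ and columns at such nodes.
\end{proof}

From now on we assume \Lu{} and fix a sequence of routes $(\pi_\al)_{\al<\om_1}$ witnessing it. The set $\{(\pi,\pi'):e^\pi\neq e^{\pi'}\}$ is dense and open in $P^2$. After discarding countably many terms we may therefore assume that the branches $e_\al=e^{\pi_\al}$ are distinct. The objects attached to $\pi_\al$ receive the superscript $\al$. For a finite $F\subseteq\om_1$ put $U^F=\bigcup_{\al\in F}U^\al$ and $W^F=\bigcup_{\al\in F}W^\al$. By Lemma~\ref{l:route}(2),
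\begin{equation}\label{e:ad}
e_\be\cap(U^\al\cup W^\al)\text{ is finite for }\be\neq\al.
\end{equation}

Let $G$ be the group generated by the finite subsets of $\Om$ and the sets $e_\al$. Each $x\in G$ is admissible and can be written uniquely as
\[
x=x^0+\sum_{\al\in E(x)}e_\al
\]
with $x^0\subseteq\Om$ and $E(x)\subseteq\om_1$ finite. Let $A$ be the group of finite subsets of $T$. For a finite $F\subseteq\om_1$ and $m\in\om$, define the subgroups
\begin{align*}
K(F,m)&=\{x\in G:\ x\cap D_m=\es,\ \ x\cap U^\al_j\in\{\es,w^\al_j\}\text{ for }\al\in F,\ j\in\om\},\\
A(F,m)&=\{a\in A:\ a\cap(T_m\cup W^F)=\es\}.
\end{align*}
We take them as bases at zero of group topologies on $G$ and $A$. These topologies are Hausdorff, because $\bigcup_mD_m=\Om$. Cosets of the subgroups $K(F,m)$ are called \emph{basic sets}.

\begin{lemma}\label{l:index}
\begin{enumerate}
\item Let $x\in G$ and $\al<\om_1$. For all large $j$, the set $x\cap U^\al_j$ equals $e_\al\cap U^\al_j$ if $\al\in E(x)$, and is empty otherwise.
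\item Each $K(F,m)$ has countable index in $G$. Hence there are $\om_1$ basic sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{e:ad}. For (2), note that the homomorphism $x\mapsto x\cap(D_m\cup U^F)$ has kernel inside $K(F,m)$. By \eqref{e:ad}, each of its values differs by a finite set from the image of one of the finitely many sums of the $e_\al$, $\al\in F$. So it takes countably many values.
\end{proof}

\section{$\R$-factorizability and $cz$-networks}\label{sec:cz}

In this section $O$ is a fixed open subset of $G$. A \emph{pattern} is a tuple $(g,F,m,n,J)$, where $g\in G$, the set $F\subseteq\om_1$ is finite and contains $E(g)$, $m\in\om$, $n\geq1$ and $J\subseteq\{1,\dots,n\}$.

Fix a pattern. A tuple $\bar p=(p_1,\dots,p_n)$ of finite routes is \emph{prepared} if their ends $s_1,\dots,s_n$ are distinct, have the same length $l\geq m$, and
\[
\Om(s_i)\cap(g\cup U^F)=\es\quad\text{for all }i.
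\]
Every $n$-tuple of finite routes has a prepared extension. Indeed, extend the ends to pairwise incomparable nodes outside $\bigcup_{\be\in F}e_\be$. Then extend these to nodes $s_i$ of the same large length, apply Lemma~\ref{l:route}, and add the steps $(s_i,\es)$.

For a prepared $\bar p$ define the basic set
\[
C(\bar p)=g+\sum_{i\in J}[s_i]+K(F,l).
\]
Suppose that $\pi_{\al_i}$ extends $p_i$ for each $i$. Then $e_{\al_i}\setminus[s_i]$ consists of nodes in $\Om(s_i)$, so it misses $D_l\cup U^F$. Hence
\begin{equation}\label{e:inC}
g+\sum_{i\in J}e_{\al_i}\in C(\bar p).
\end{equation}

\begin{lemma}\label{l:absorb}
Let $\bar p$ be prepared and $C(\bar p)\cap O\neq\es$. Then there are steps $(t_i,w_i)$ from $s_i$, $1\leq i\leq n$, with the following property. If, for each $i$, the route $\pi_{\al_i}$ begins with $p_i$ followed by $(t_i,w_i)$, then
\[
\Bigl(g+\sum_{i\in J}e_{\al_i}+K(F\cup\{\al_1,\dots,\al_n\},m)\Bigr)\cap O\neq\es.
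\]
\end{lemma}
\begin{proof}
Choose $q$, $k$ and a finite $F_1\supseteq E(q)$ with $q+K(F_1,k)\subseteq C(\bar p)\cap O$. The set $q$ agrees with $g+\sum_{i\in J}[s_i]$ on $D_l$, and the latter set misses every $\Om(s_i)$. Therefore
\begin{equation}\label{e:rank}
q\text{ meets no column of rank at most $l$ at a node extending some }s_i.
\end{equation}
For each $i$ choose an immediate successor $r_i$ of $s_i$ such that
\begin{itemize}
\item $r_i\notin e_\be$ for $\be\in F_1$, and $\Om[r_i]\cap q=\es$;
\item $r_i\notin\la$ for every column $(r,\la)$ that meets $q$.
\end{itemize}
Only finitely many successors fail these conditions. By Lemma~\ref{l:route}(2) there is $t_i\supsetneq r_i$ with
\begin{equation}\label{e:far}
\Om[t_i]\cap(T_k\cup U^{F_1})=\es.
\end{equation}
Put $v_i=[t_i]\setminus\{t_i\}$ for $i\in J$, and $v_i=\es$ for $i\notin J$. Let $W(i)$ and $U(i)$ be the sets $W$ and $U$ attached to $s_i$, $t_i$ and the finite set $(q+v_i)\cap T(s_i,|t_i|)$. Put
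\[
w_i=(q+v_i)\cap U(i).
\]
Then $W(i)$ and $U(i)$ are also the sets attached to $s_i$, $t_i$ and $w_i$.

We check that $(t_i,w_i)$ is a step. Condition (a) holds because $t_i\notin q\cup v_i$. Suppose that (b) fails for $x$ and $r\in W(i)$, and let $c=c(x,r)$. Then $x\cap U(i)$ contains an element of $B$, so it is the trace on $U(i)$ of $q+v_i$ or of $q+v_i+[t_i]$. In particular $q$ meets $c$. By the choice of $r_i$ we get $r_i\not\subseteq r$ and $r_i\notin x\cap T_{|r|+1}$. Since $|r_i|\leq|r|+1$, it follows that $r_i\notin x$.

We claim that $x$ is straight from $s_i$ to $r$. This is clear if $r=s_i$, so let $r\neq s_i$. A set containing $r_i$ cannot be straight from $s_i$ to $r$, because $r_i\not\subseteq r$. So the definition of $W(i)$ shows that $[t_i]+w_i$ is straight from $s_i$ to $r$ and does not contain $r_i$. Exactly one of the sets $w_i$ and $([t_i]+w_i)\cap U(i)$ contains $r_i$, and $x\cap U(i)$ is the one that does not. Hence $x\cap U(i)=([t_i]+w_i)\cap U(i)$, which proves the claim. Thus $c$ has rank at most $l$, contrary to \eqref{e:rank}.

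Now let $\al_1,\dots,\al_n$ be as in the statement, and put
\[
x=g+\sum_{i\in J}e_{\al_i},\qquad x'=q+\sum_{i\in J}(e_{\al_i}+v_i).
\]
For $i\in J$ the set $e_{\al_i}+v_i$ consists of nodes in $\Om[t_i]$. By \eqref{e:far},
\[
x'\in q+K(F_1,k)\subseteq C(\bar p)\cap O.
\]
By \eqref{e:inC}, the element $d=x+x'=g+q+\sum_iv_i$ belongs to $K(F,l)$. It remains to compute $d\cap U^{\al_i}_j$. There are three cases.
\begin{itemize}
\item For the steps of $p_i$ we have $U_j^{\al_i}\subseteq D_l$, so the intersection is empty.
\item For the step $(t_i,w_i)$ we have $U_j^{\al_i}=U(i)\subseteq\Om(s_i)$. This set misses $g$ and all $v_{i'}$ with $i'\neq i$, so the intersection is $w_i$.
\item For the later steps we have $U_j^{\al_i}\subseteq\Om(t_i)$. This set misses $g$, $q$ and all $v_{i'}$, so the intersection is empty.
\end{itemize}
Hence $d\in K(F\cup\{\al_1,\dots,\al_n\},m)$, and $x'$ is the required point of $O$.
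\end{proof}

\begin{theorem}\label{t:reg}
For every open $O\subseteq G$, the set $G\setminus\cl O$ is a union of countably many basic sets.
\end{theorem}
\begin{proof}
For a pattern $\tau=(g,F,m,n,J)$, let $\cO_\tau\subseteq P^n$ consist of the tuples of routes that extend a prepared $\bar p$ in one of two ways:
\begin{enumerate}
\item[(i)] $C(\bar p)\cap O=\es$;
\item[(ii)] $C(\bar p)\cap O\neq\es$, and the next steps are as in Lemma~\ref{l:absorb}.
\end{enumerate}
The set $\cO_\tau$ is open and dense. Let $\de_\tau$ be the ordinal given for it by \Lu. For each countable ordinal $\gamma$ there are only countably many patterns with $F\subseteq\gamma$. So there is $\de<\om_1$ such that $\de_\tau\leq\de$ for every pattern $\tau$ with $F\subseteq\de$.

By Lemma~\ref{l:index}, the family $\mathcal S$ of all cosets of the subgroups $K(F,m)$ with $F\subseteq\de$ is countable. It suffices to show that each $x\in G\setminus\cl O$ lies in a member of $\mathcal S$ that misses $O$.

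Choose $m$ and a finite $F'\supseteq E(x)$ such that $x+K(F',m)$ misses $O$. If $F'\subseteq\de$, we are done. Otherwise let $F=F'\cap\de$ and $F'\setminus\de=\{\al_1<\dots<\al_n\}$. Write $x=g+\sum_{i\in J}e_{\al_i}$ with $E(g)\subseteq F$. Then $(\pi_{\al_1},\dots,\pi_{\al_n})\in\cO_\tau$ for $\tau=(g,F,m,n,J)$. In case (ii), the set $x+K(F',m)$ would meet $O$ by Lemma~\ref{l:absorb}. So (i) holds for some $\bar p$. By \eqref{e:inC}, $x\in C(\bar p)$, and $C(\bar p)\in\mathcal S$ misses $O$.
\end{proof}

\begin{theorem}\label{t:rf}
The basic sets form a $cz$-network of $G$, and $G$ is $\R$-factorizable.
\end{theorem}
\begin{proof}
For a continuous function $f$ on $G$ we have
\[
\{f\neq0\}=\bigcup_{n\geq1}\bigl(G\setminus\cl{\{|f|<1/n\}}\bigr).
\]
Apply Theorem~\ref{t:reg}, Lemma~\ref{l:index}(2) and Proposition~\ref{p:crit}(1).
\end{proof}

\begin{cor}\label{c:ccc}
The space $G$ is perfectly $\kappa$-normal and has countable cellularity.
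\end{cor}
\begin{proof}
A countable union of clopen sets is a cozero set, which gives the first assertion.

Suppose that $O_\xi$, $\xi<\om_1$, are disjoint nonempty open sets. There is a family $\mathcal A$ of $\om_2$ uncountable subsets of $\om_1$ with countable pairwise intersections \cite[Chapter II, \S1]{Ku}. For $S\in\mathcal A$, apply Theorem~\ref{t:reg} to $\bigcup_{\xi\notin S}O_\xi$. We obtain a basic set $C_S$ that meets $O_\xi$ for uncountably many $\xi$, all of them in $S$. The sets $C_S$ are pairwise distinct. This is impossible, since there are only $\om_1$ basic sets.
\end{proof}

\section{$\R$-factorizability and the product with a countable group}\label{sec:prod}

The arguments of this section use only the fact that the branches $e_\al$ are distinct.

\begin{lemma}\label{l:straight}
Let $x\in G$ and $m\in\om$. For all sufficiently large $m'>m$ the following holds. If $x'\in x+K(E(x),m')$, $|t|\geq m'$ and $x'$ is straight from $t\rs m$ to $t$, then $t\in W^{E(x)}$.
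\end{lemma}
\begin{proof}
By Lemma~\ref{l:index}(1) there is $j_0$ such that $|t^\al_{j_0}|\geq m$ and $x\cap U^\al_j=e_\al\cap U^\al_j$ for all $\al\in E(x)$ and $j\geq j_0$. Let $m'>m$ exceed the lengths of the nodes in $x^0$ and of the nodes $t^\al_{j_0}$, $\al\in E(x)$.

Take $x'$ and $t$ as in the statement. The node $t\rs m'$ lies in $x'$, hence in $x$, hence in $e_\al$ for some $\al\in E(x)$. We drop the superscript $\al$. Let $j$ be the largest index with $t_j\subseteq t$. Then $j\geq j_0$, so $x'$ is straight from $t_j$ to $t$, and $x'\cap U_j$ is the trace on $U_j$ of $[t_{j+1}]$ or of $[t_{j+1}]+w_j$. In both cases $t_{j+1}\in x'$, by condition (a). If $|t|\geq|t_{j+1}|$, then straightness gives $t_{j+1}\subseteq t$, contrary to the choice of $j$. So $|t|<|t_{j+1}|$, and $t\in W_j$ by the definition of $W_j$.
\end{proof}

For $(x,a)\in G\times A$ we define $z=\Phi(x,a)\subseteq\Om$ as follows. The set $z$ agrees with $x$ on $T$ and on every column that $x$ does not read. On a column $c=c(x,t)$ we put
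\[
(c,0)\in z\iff t\in a,\qquad (c,i+1)\in z\iff(c,i)\in x.
\]
The set $z+x$ is finite, so $z\in G$. The sets $z$ and $x$ read the same columns, so $(x,a)$ can be recovered from $z$, and every $z\in G$ arises in this way. Thus $\Phi\colon G\times A\to G$ is a bijection. Note that
\begin{equation}\label{e:empty}
z\cap c(x,t)=\es\iff x\cap c(x,t)=\es\text{ and }t\notin a.
\end{equation}

\begin{theorem}\label{t:homeo}
The map $\Phi\colon G\times A\to G$ is a homeomorphism.
\end{theorem}
\begin{proof}
Let $z=\Phi(x,a)$, and fix a finite $F\subseteq\om_1$ and $m\in\om$. By Lemma~\ref{l:index}(1) there is $j_0$ such that, for $\al\in F$ and $j\geq j_0$,
\begin{equation}\label{e:tail}
x\cap U^\al_j=z\cap U^\al_j\in\{\es,\ e_\al\cap U^\al_j\},\qquad a\cap W_j^\al=\es.
\end{equation}
Increasing $m$, we may assume that $U^\al_j\subseteq D_m$ and $W^\al_j\subseteq T_m$ for $\al\in F$ and $j<j_0$.

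Choose $m'>m$ as in Lemma~\ref{l:straight}. Take it so large that all nodes of $a$ have length less than $m'$, and all columns meeting $x\cup z$ are at nodes of length less than $m'$. Put $F'=F\cup E(x)$. Let $z'=\Phi(x',a')$. We prove two implications:
\begin{enumerate}
\item if $x'\in x+K(F',m')$ and $a'\in a+A(F',m')$, then $z'\in z+K(F,m)$;
\item if $z'\in z+K(F',m')$, then $x'\in x+K(F,m)$ and $a'\in a+A(F,m)$.
\end{enumerate}
Under either assumption the sets $x,x',z,z'$ agree on $T_{m'}$. So they read the same column at each node of length less than $m'$.

(1) Let $c$ be a column of rank at most $m$ at a node $t$. Then $x$ and $x'$ agree on $c$. If $|t|<m'$, then also $t\in a\iff t\in a'$, so $z$ and $z'$ agree on $c$. Let $|t|\geq m'$. Then $x$, $x'$ and $z$ miss $c$. If $x'$ does not read $c$, then $z'$ misses $c$ too. If $x'$ reads $c$, then $x'$ is straight from $t\rs m$ to $t$. By Lemma~\ref{l:straight}, $t\in W^{F'}$, and hence $t\notin a'$. By \eqref{e:empty}, $z'$ again misses $c$. Thus $z$ and $z'$ agree on $D_m$, and in particular on $U_j^\al$ for $\al\in F$, $j<j_0$.

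Let $\al\in F$ and $j\geq j_0$. By \eqref{e:tail}, $x'\cap U_j^\al$ lies in the group generated by $w^\al_j$ and $e_\al\cap U^\al_j$, and $a'\cap W^\al_j=\es$. By condition (b), $x'$ misses the columns it reads at the nodes of $W^\al_j$. Hence $z'\cap U^\al_j=x'\cap U^\al_j$ by \eqref{e:empty}, and
\[
(z+z')\cap U^\al_j=(x+x')\cap U^\al_j\in\{\es,w^\al_j\}.
\]

(2) Let $c$ be a column of rank at most $m$ at a node $t$. Then $z$ and $z'$ agree on $c$. If $|t|<m'$, it follows that $x$ and $x'$ agree on $c$. If $|t|\geq m'$, then $z$ and $z'$ miss $c$, and hence so do $x$ and $x'$. Thus $x$ and $x'$ agree on $D_m$. For $t\in T_m$, the column $c(z,t)=c(z',t)$ has rank at most $m$, so $t\in a\iff t\in a'$. This takes care of $U^\al_j$ and $W^\al_j$ for $\al\in F$, $j<j_0$.

Let $\al\in F$ and $j\geq j_0$. By \eqref{e:tail} and condition (b), $z'$ misses the columns it reads at the nodes of $W^\al_j$. By \eqref{e:empty}, $a'\cap W^\al_j=\es$ and $x'\cap U^\al_j=z'\cap U^\al_j$. So $a$ and $a'$ agree on $W^\al_j$, and $(x+x')\cap U^\al_j=(z+z')\cap U^\al_j\in\{\es,w^\al_j\}$.
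\end{proof}

\begin{theorem}\label{t:nonrf}
The group $G\times A$ is not $\R$-factorizable.
\end{theorem}
\begin{proof}
Let $f(x,a)$ be the number of nodes $t\in a$ such that $x$ is straight from the empty node to $t$.

We show that $f$ is locally constant. Given $(x,a)$, apply Lemma~\ref{l:straight} with $m=0$, taking $m'$ larger than the lengths of the nodes of $a$. Let $x'\in x+K(E(x),m')$ and $a'\in a+A(E(x),m')$. Then $a'\cap T_{m'}=a$, and $x'$ agrees with $x$ on $T_{m'}$. So the nodes of $a$ contribute equally to $f(x,a)$ and $f(x',a')$. The other nodes of $a'$ are longer than $m'$ and lie outside $W^{E(x)}$. By the lemma they contribute nothing. Hence $f(x',a')=f(x,a)$.

Suppose that $G\times A$ is $\R$-factorizable, and take neighborhoods $V_k$ for $f$ as in Proposition~\ref{p:crit}(2). Each $V_k$ contains a set $\{\es\}\times A(F_k,m_k)$. Choose $\al\in\om_1\setminus\bigcup_kF_k$. By \eqref{e:ad}, for every $k$ there is a node $t\in e_\al$ outside $T_{m_k}\cup W^{F_k}$. Then
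\[
(e_\al,\{t\})\in(e_\al,\es)+V_k,\qquad f(e_\al,\{t\})=1,\qquad f(e_\al,\es)=0.
\]
So $f$ is constant on none of the sets $(e_\al,\es)+V_k$, a contradiction.
\end{proof}

Combining Proposition~\ref{p:lu}, Corollary~\ref{c:ccc} and Theorems~\ref{t:rf}--\ref{t:nonrf}, we obtain the main result.

\begin{theorem}\label{t:main}
Assume \Lu; for instance, assume CH. There are homeomorphic Boolean topological groups $G$ and $H$ of weight $\om_1$ and countable cellularity such that $G$ is $\R$-factorizable and $H$ is not. One can take $H=G\times A$ with $A$ countable.
\end{theorem}

\section{Examples and questions}\label{sec:eq}

Both examples assume \Lu.

\begin{example}\label{ex:two}
Transport the addition of $G\times A$ to $G$ by $\Phi$. The space $G$ then carries two Boolean topological group structures with the same zero, and exactly one of them is $\R$-factorizable. They are isomorphic as abstract groups, being vector spaces of dimension $\om_1$ over the field with two elements. As in any counterexample to Problem~\ref{q:main}, the square $G\times G$ is not $\R$-factorizable \cite[corollary to Theorem D]{RS}.
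\end{example}

\begin{example}\label{ex:cz}
The group $H=G\times A$ is perfectly $\kappa$-normal, has countable cellularity, and is not $\R$-factorizable. By Theorem~\ref{t:rf} and Proposition~\ref{p:rez}(1), it has a clopen $cz$-network of cardinality $\om_1$, formed by the preimages of the basic sets under $\Phi$. By Proposition~\ref{p:rez}(2), every subspace of $C_p(H)$ has a sequentially dense subset of cardinality at most $\om_1$. In the Cohen model this holds with $2^\om$ arbitrarily large. On the other hand, by Proposition~\ref{p:crit}(1), the cosets of open subgroups of $H$ do not form a $cz$-network.
\end{example}

Apart from making the branches distinct, \Lu{} is used only in the proof of Theorem~\ref{t:reg}. It ensures that the routes $\pi_\al$ make the steps found in Lemma~\ref{l:absorb}.

\begin{problem}
Is there, in ZFC, an $\R$-factorizable group homeomorphic to a group that is not $\R$-factorizable? Is there one under $\mathrm{MA}+\neg\mathrm{CH}$?
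\end{problem}

\begin{problem}
Can the groups in Theorem~\ref{t:main} be made separable? Can they be locally convex spaces?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AT} A.~V.~Arhangel'skii, M.~G.~Tkachenko, Topological Groups and Related Structures, Atlantis Press and World Scientific, 2008.

\bibitem{Ke} A.~S.~Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Ku} K.~Kunen, Set Theory: An Introduction to Independence Proofs, North-Holland, 1980.

\bibitem{Rez23} E.~Reznichenko, The product of Lindel\"of groups and $\R$-factorizability, arXiv:2303.06369.

\bibitem{Rez25} E.~Reznichenko, The weight of convex compacta and their boundaries (in Russian), arXiv preprint, March 2025.

\bibitem{RS} E.~Reznichenko, O.~Sipacheva, Weird $\R$-factorizable groups, Topology Appl. 377 (2026) 109640; arXiv:2506.18733.

\bibitem{Sip} O.~Sipacheva, A non-$\R$-factorizable product of $\R$-factorizable groups, arXiv:2303.08878.

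\bibitem{Tk} M.~G.~Tkachenko, Subgroups, quotient groups and products of $\R$-factorizable groups, Topology Proc. 16 (1991) 201--231.

\end{thebibliography}
\end{document}
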